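\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Cl}{\mathcal C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\newcommand{\lra}{\leftrightarrow}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title[The cluster size distribution in planar percolation]{The cluster size distribution in critical and near-critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Let $Z$ be the number of vertices in the open cluster of the origin for site percolation on the square or the triangular lattice. The tail of $Z$ at criticality has been understood since the work of Kesten. We determine the individual probabilities $\P_p(Z=n)$. They satisfy upper and lower bounds of the form predicted by scaling theory, uniformly in $n$ and in $p$ near $p_c$. On the triangular lattice $\P_{p_c}(Z=n)$ is regularly varying with index $-96/91$. This gives the Fisher exponent $\tau=187/91$ in its original, pointwise sense. The proof adapts a Fourier argument for the martingale limit of a branching process in random environment.

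\section{Introduction and statement of the main result}

The scaling theory of percolation starts from a hypothesis about the probability that the cluster of the origin has exactly $n$ vertices. At the critical point this probability should decay like $n^{1-\tau}=n^{-1-1/\delta}$. Near the critical point the power should be multiplied by a function of the ratio of $n$ to a characteristic size, see \cite{St} and \cite[Chapter 9]{Gr}. In two dimensions many consequences of this hypothesis are now theorems. They concern the tail and the moments of the cluster size and the largest clusters in a box, see \cite{K87a,K87,BCKS1,BCKS2,LSW,SW,CCK}. In particular $\delta=91/5$ on the triangular lattice, provided that $\delta$ is defined through the tail.

Much less is known about the probabilities themselves. Their exponential order for fixed $p\ne p_c$ is classical \cite{KS,ADS,ACC}, and the ratio of consecutive terms converges \cite{Ma}. The critical asymptotics were found in high dimensions by the lace expansion \cite{HS}. In the plane, as far as we know, even the existence of the pointwise exponent has remained open. Neither tail estimates nor scaling limits give it, because they do not distinguish $n$ from $n+o(n)$. We settle this question and treat the near-critical regime at the same time.

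We realize both lattices on the vertex set $\Z^2$. The triangular lattice is the square lattice with the edges $\{x,x+(1,1)\}$ added. Under $\P_p$ the vertices are independently open with probability $p$ and closed otherwise. Closed paths are taken in the matching lattice, which is $\Z^2$ with all diagonals in the square case and the lattice itself in the triangular case. Distances are measured in the maximum norm, $B_r=\{x:|x|\le r\}$ and $\partial B_r=\{x:|x|=r\}$. Let $\Cl$ be the open cluster of the origin and put
$$
Z=|\Cl|,\qquad P_p(n)=\P_p(Z=n),\qquad \a_p(r)=\P_p(0\lra\partial B_r),\qquad \a=\a_{p_c}.
$$
The typical size of a critical cluster of radius $r$, and the typical radius of a critical cluster of size $n$, are
$$
M(r)=r^2\a(r)\qquad\text{and}\qquad \varrho(n)=\min\{r\ge1: M(r)\ge n\}.
$$

Let $L=L(p)$ be the characteristic length. For $p<p_c$ it is the smallest $r$ for which an $r\times 3r$ rectangle is crossed the short way by an open path with probability at most $\eps_*$, where $\eps_*$ is a small fixed constant. For $p>p_c$ closed paths are used instead, and $L(p_c)=\infty$. We write $M_p=M(L(p))$, with $M_{p_c}=\infty$, and
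$$
\zeta=1\quad\text{if } p\le p_c,\qquad \zeta=1/2\quad\text{if } p>p_c.
$$

\begin{theorem}\label{main}
On both lattices there are $\eps_0,c,C>0$ such that for $|p-p_c|\le\eps_0$ and all $n\ge1$
\begin{equation}\label{mainbound}
\frac{c}{\varrho(n)^{2}}\exp\Big(-C\big(n/M_p\big)^{\zeta}\Big)\le P_p(n)\le \frac{C}{\varrho(n)^{2}}\exp\Big(-c\big(n/M_p\big)^{\zeta}\Big).
\end{equation}
In particular, $nP_{p_c}(n)/\P_{p_c}(Z\ge n)$ is bounded away from $0$ and $\infty$.
\end{theorem}

On the triangular lattice $\a(r)=r^{-5/48+o(1)}$ by \cite{LSW} and $L(p)=|p-p_c|^{-4/3+o(1)}$ by \cite{SW}. So there \eqref{mainbound} holds with
$$
\varrho(n)^{-2}=n^{-96/91+o(1)},\qquad M_p=|p-p_c|^{-91/36+o(1)}.
$$
At the critical point we obtain more. Write $\Delta f(n)=f(n+1)-f(n)$.

\begin{theorem}\label{triangular}
On the triangular lattice the sequence $P=P_{p_c}$ is regularly varying with index $-\sigma$, where $\sigma=96/91$, and for every $k\ge1$
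$$
(-1)^k\Delta^kP(n)\sim \sigma(\sigma+1)\cdots(\sigma+k-1)\,n^{-k}P(n),\qquad n\to\infty.
$$
In particular, $P$ is eventually decreasing and convex, and
$$
\frac{n\,\P_{p_c}(Z=n)}{\P_{p_c}(Z\ge n)}\to\frac5{91},\qquad \frac{P(n+1)}{P(n)}=1-\frac{96}{91\,n}+o\Big(\frac1n\Big).
$$
\end{theorem}

Our method comes from the paper of Damek, Gantert and Kolesko \cite{DGK} on the martingale limit of a branching process in random environment. To estimate its characteristic function $\psi$ at a large frequency $t$, they pass to a generation in which one individual contributes about $1/t$ to the limit. The law of this contribution depends on the environment. On a set of good environments, a lower bound on the variance keeps its characteristic function away from $1$. This gain is raised to the number of individuals, and differentiating the recursion leads to the integrability of $\psi'$.

A percolation cluster has no generations, but at every scale $r$ it admits a decomposition
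\begin{equation}\label{decomp}
Z=Y+X_1+\dots+X_N.
\end{equation}
Here $X_j$ is the part of the cluster enclosed by an open circuit of diameter of order $r$, and the $X_j$ are independent given the configuration outside these circuits. The circuits play the role of the individuals and their shapes play the role of the environment. At frequency $t$ we use the scale with $M(r)\approx1/|t|$. This works for all $0<|t|\le\pi$, which is why single values of $Z$ can be resolved.

Several ingredients are taken from earlier work on planar models. Van den Berg and Conijn used independent contributions inside open circuits to show that the size of the largest critical cluster in a box can be steered into any macroscopic window \cite{BC1}, and that the gaps between the largest sizes are macroscopic \cite{BC2}. These are the closest earlier results known to us, and our lower bound refines their steering argument. Camia, Garban and Newman \cite{CGN} bounded the characteristic function of the continuum Ising magnetization by means of mesoscopic squares whose size is adapted to the frequency. The use of successive lowest crossings is due to Kesten \cite{K82,K87}.

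The next section contains the estimates from which Theorems \ref{main} and \ref{triangular} are derived.

\section{Further results}

From now on $p$ lies in a small neighbourhood of $p_c$, and we usually omit it from $\P_p$ and $\E_p$. Since $L(p)\to\infty$ as $p\to p_c$, we may assume that $L$ exceeds any given constant. The positive constants $c,C$ may change from line to line. They do not depend on $p$, on $n$ or on the scales. We write $f\asymp g$ if $cg\le f\le Cg$. A circuit in an annulus is always required to surround the centre of the annulus.

Besides the Harris and BK inequalities we use the following standard facts, see \cite{K82,BK,K87,No}.

\begin{enumerate}[(P1)]
\item (Russo--Seymour--Welsh.) For every $k$ there is $c>0$ such that, for $1\le r\le L$, a rectangle with sides $r$ and $kr$ is crossed the long way by an open path with probability at least $c$. The same holds for closed paths.
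\item There is $\beta>0$ such that $c(r/R)^{1/2}\le\a(R)/\a(r)\le C(r/R)^{\beta}$ for $1\le r\le R$.
\item For every fixed $k$ we have $\a_p(r)\asymp\a(r)$ for $r\le kL$. For $p>p_c$ we have $\theta(p):=\P_p(Z=\infty)\asymp\a(L)$.
\item For $p\neq p_c$, the probability that $B_L$ meets a finite open cluster of diameter at least $m$ is at most $Ce^{-cm/L}$.
\end{enumerate}

For $p>p_c$, (P4) is the exponential decay of closed crossings beyond the scale $L$, applied to the closed circuit around the cluster. From (P2) and the monotonicity of $\a$ we get
\begin{equation}\label{growth}
c(R/r)^{3/2}\le M(R)/M(r)\le (R/r)^2\quad (1\le r\le R),\qquad n\le M(\varrho(n))\le 4n.
\end{equation}

The upper bound in Theorem \ref{main} and the passage to Theorem \ref{triangular} both rest on the following smoothness estimate.

\begin{theorem}\label{differences}
For every $k\ge0$ there is $C_k$ such that for all $n\ge1$
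$$
|\Delta^kP_p(n)|\le C_k\,R^{-2}M(R)^{-k},\qquad\text{where } R=\min(\varrho(n),L).
$$
\end{theorem}

It will be deduced from a bound on characteristic functions in which only one annulus is random. Let $\A=B_{4R}\setminus B_R$. For a configuration $\xi$ on $\Z^2\setminus\A$, let $\P_\xi$ be the law of the configuration that equals $\xi$ outside $\A$ and is distributed according to $\P_p$ in $\A$.

\begin{theorem}\label{fourier}
Let $1\le R\le L$ and let $\Cl_o$ be the open cluster of a vertex $o\notin\A$. Let $A$ be an event, determined by the set $\Cl_o\setminus\A$, on which $\Cl_o$ is finite and meets both $B_R$ and $\Z^2\setminus B_{4R}$. Put
$$
\psi(t,\xi)=\E_\xi\big[e^{it|\Cl_o|};A\big].
$$
Then for $l\ge0$ and $|t|\le\pi$
$$
|\psi^{(l)}(t,\xi)|\le C_l\,\E_\xi\big[|\Cl_o|^{2l};A\big]^{1/2}\exp\Big(-c\sqrt{|t|M(R)}\Big).
$$
The constants do not depend on $\xi$, $o$ or $A$.
\end{theorem}

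Beyond the characteristic size we also need a tail estimate. It is of a familiar kind, cf.\ \cite{BCKS1,BCKS2}, and we include a proof in Section \ref{secint}.

\begin{lemma}\label{tail}
If $p\ne p_c$ and $n\ge M_p$, then $\P(n\le Z<\infty)\le C\a(L)\exp(-c(n/M_p)^\zeta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is proved in Section \ref{seclower}. If $n\le M_p$, then $\varrho(n)\le L$ and the upper bound is Theorem \ref{differences} with $k=0$.

Let $n>M_p$. By \eqref{growth}, $\varrho(m)\ge cL$ for $m\ge n$. So Theorem \ref{differences} gives $|\Delta P_p(m)|\le d:=CL^{-2}M_p^{-1}$ for these $m$. Therefore
$$
\P(n\le Z<\infty)\ge\sum_{j\ge0}(P_p(n)-jd)_+\ge \frac{P_p(n)^2}{2d},
$$
and Lemma \ref{tail} yields $P_p(n)\le CL^{-2}\exp(-c(n/M_p)^\zeta)$. Since $\varrho(n)\le CL(n/M_p)^{2/3}$, we may replace $L$ by $\varrho(n)$ after changing the constants.

Finally, $\varrho(m)^{-2}\asymp\a(\varrho(m))/m$, and $\a(\varrho(m))\le C(n/m)^{\beta/2}\a(\varrho(n))$ for $m\ge n$. Also $\varrho(2n)\le C\varrho(n)$. Summing \eqref{mainbound} at $p=p_c$ we obtain $\P_{p_c}(Z\ge n)\asymp n\varrho(n)^{-2}$, which gives the last assertion.
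\end{proof}

For Theorem \ref{triangular} we use an elementary Tauberian lemma.

\begin{lemma}\label{tauber}
Let $f$ be a regularly varying sequence with index $-s<0$. If $|\Delta^2f(n)|\le Cf(n)/n^2$ for large $n$, then $-\Delta f(n)\sim sf(n)/n$.
\end{lemma}
\begin{proof}
For $0<\eps<1$ and $h=\lfloor\eps n\rfloor$ we have $f(n+h)-f(n)=h\Delta f(n)+O(\eps^2f(n))$. Hence every limit point of $n\Delta f(n)/f(n)$ equals $((1+\eps)^{-s}-1)/\eps+O(\eps)$. Let $\eps\to0$.
\end{proof}

We also need two known results on the scaling limit. Embed the triangular lattice in the usual way, with equilateral faces, and let $S_R$ be the set of its vertices in the square $[-R,R]^2$. There is a normalization $a(R)\asymp M(\lfloor R\rfloor)$, namely $R^2$ times a one-arm probability, with the following properties at $p=p_c$.
\begin{enumerate}[(S1)]
\item The function $a$ is regularly varying with index $91/48$. This is the ratio limit theorem for one arm of Garban, Pete and Schramm \cite{GPS}.
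\item For every $i$, the size of the $i$-th largest open cluster of the configuration in $S_R$, divided by $a(R)$, converges in law as $R\to\infty$. This is due to Camia, Conijn and Kiss \cite{CCK}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{triangular}]
Let $K(y)=\sum_{m>y}P(m)/m$. By Theorem \ref{main} and \eqref{growth}, $K(y)\asymp\varrho(y)^{-2}$, and $K(y')\sim K(y)$ whenever $y'\sim y\to\infty$. We first show that $K$ is regularly varying.

Fix a small $x>0$, let $R$ be large and put $y=xa(R)$. Let $N_R$ be the number of clusters of the configuration in $S_R$ with more than $y$ vertices. We count each cluster by giving every one of its vertices the reciprocal of its size. If $v$ is not connected to the complement of $S_R$, then its cluster in $S_R$ is its cluster in the plane. Hence, by (P2),
$$
\big|\E N_R-|S_R|K(y)\big|\le\frac1y\sum_{v\in S_R}\P(v\lra S_R^c)\le \frac{Ca(R)}{y}=\frac Cx.
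$$
On the other hand, (P2) and \eqref{growth} give
$$
cx^{-1-\beta/2}\le |S_R|K(y)\asymp (R/\varrho(y))^2\le Cx^{-4/3}.
$$
Consequently
\begin{equation}\label{count}
\E N_R=|S_R|\,K(xa(R))\,\big(1+O(x^{\beta/2})\big).
\end{equation}

By the BK inequality,
$$
\E N_R(N_R-1)\le\big(|S_R|\,\P(Z>y)/y\big)^2\le Cx^{-8/3}.
$$
By (S2), if $x$ avoids a countable set, then $\P(N_R\ge i)$ converges for every $i$. So $\E N_R$ converges to a finite limit, which is positive by \eqref{count}.

Now fix $\lambda>1$ and compare \eqref{count} at $R$ and at $\lambda R$. By (S1), for $u\to\infty$ we can choose $R$ with $xa(R)\sim u$, and then $xa(\lambda R)\sim\lambda^{91/48}u$. Thus all limit points of $K(\lambda^{91/48}u)/K(u)$ are of the form $\lambda^{-2}(1+O(x^{\beta/2}))$. Letting $x\to0$ we conclude that $K$ is regularly varying with index $-96/91$.

We have $-\Delta K(n)=P(n+1)/(n+1)$, and Theorem \ref{differences} gives $|\Delta^kP(n)|\le C_kK(n)n^{-k}$. So Lemma \ref{tauber} applies to $K$ and shows that $P(n)\sim\sigma K(n)$. It then applies successively to $P,-\Delta P,\Delta^2P,\dots$, which gives the asymptotics of the differences. Finally, $\P(Z\ge n)\sim nP(n)/(\sigma-1)$ by Karamata's theorem.
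\end{proof}

\begin{remark}
The proof of Theorem \ref{main} does not use conformal invariance. It confirms the scaling hypothesis up to the constants in \eqref{mainbound}. We do not prove that a limiting scaling function exists for $p\neq p_c$, nor that the slowly varying factor in Theorem \ref{triangular} converges.
\end{remark}

\section{Proof of Theorem \ref{fourier}}

We begin with a moment bound that goes back to \cite{K86,Ng,BCKS1}. We say that $x$ \emph{reaches distance $r$} if $x\lra x+\partial B_r$. Let $V(S,r)$ be the number of $x\in S$ that reach distance $r$.

\begin{lemma}\label{moments}
For $1\le r\le L$ we have $\E\exp\big(cV(B_{9r},r)/M(r)\big)\le C$.
\end{lemma}
\begin{proof}
Write $V=V(B_{9r},r)$. By (P3), $\E V\le CM(r)$. Let $x_1,\dots,x_m\in B_{9r}$ be distinct, $m\ge2$. Let $x_{f(i)}$ be the nearest of the other points to $x_i$, with ties resolved in favour of the smallest index, and put $D_i=|x_i-x_{f(i)}|$. The boxes around the $x_i$ with radii $\min(r,\lfloor(D_i-1)/2\rfloor)$ are disjoint. By (P2) and (P3), the probability that all $x_i$ reach distance $r$ is therefore at most
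$$
(C\a(r))^m\prod_{i=1}^m(r/D_i)^{1/2}.
$$

All cycles of $f$ have length two. For fixed $f$ we sum over the positions of the points, starting from the leaves of the graph of $f$. We use that $\sum_{0<|z|\le18r}(r/|z|)^{s}\le Cr^2$ for $s=1/2$ and $s=1$. Since there are at most $m^m$ maps $f$, the $m$-th factorial moment of $V$ is at most $(CmM(r))^m$. Hence $\E(1+u)^V\le2$ for $u=c/M(r)$. The lemma follows because $M(r)\ge c$.
\end{proof}

Fix $1\le r\le L$. The \emph{tiles} $T=z+B_{3r}$, $z\in(6r+1)\Z^2$, form a partition of $\Z^2$. Let $\Gamma_T$ be the outermost open circuit in $z+(B_{3r}\setminus B_{2r})$, if there is one. The event $\{\Gamma_T=\g\}$ does not depend on the vertices in the interior of $\g$.

Let $G(T)$ be the increasing event that
\begin{itemize}
\item $\Gamma_T$ exists,
\item there is an open circuit in $z+(B_{20r}\setminus B_{10r})$, called a \emph{large circuit} of $T$,
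\item there is an open path from $z+B_{2r}$ to $z+\partial B_{20r}$.
\end{itemize}
The path joins $\Gamma_T$ to every large circuit of $T$. The event $G(T)$ depends only on $z+B_{20r}$, and $\P(G(T))\ge c_1>0$ by (P1) and the Harris inequality.

For a circuit $\g$ in $z+(B_{3r}\setminus B_{2r})$, let $X_\g$ be the number of vertices in its interior that are joined to $\g$ by an open path when $\g$ is declared open. It is a function of the interior alone. We call $\g$ \emph{tame} if
$$
\E X_\g^3\le\Lambda M(r)^3,
$$
and \emph{wild} otherwise. On $\{\Gamma_T=\g\}$ we have $X_\g\le V(T,r)$. So Lemma \ref{moments} gives $\sum_\g\P(\Gamma_T=\g)\,\E X_\g^3\le CM(r)^3$. We can thus fix the constant $\Lambda$ so large that
\begin{equation}\label{wild}
\P(\Gamma_T\text{ exists and is wild})\le c_1^{64}/20.
\end{equation}
Tame circuits correspond to the good environments in \cite{DGK}, and the next lemma to the variance estimate used there.

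\begin{lemma}\label{contraction}
There are $c,t_0>0$ such that for every tame $\g$
$$
|\E e^{itX_\g}|\le1-ct^2M(r)^2\qquad\text{if } |t|M(r)\le t_0.
$$
For $r=1$ the bound holds for all $|t|\le\pi$.
\end{lemma}
\begin{proof}
Take $z=0$ and write $M=M(r)$. Split $X=X_\g$ as $X^{\rm in}+X^{\rm out}$, where $X^{\rm in}$ counts the vertices in $B_r$. Every $x\in B_r$ that reaches distance $5r$ is counted, so $\E X^{\rm in}\ge cM$.

Let $H$ be the event that $B_{2r}\setminus B_r$ contains a closed circuit. Then $\P(H)\ge c$, and $X^{\rm in}=0$ on $H$. Since $X^{\rm out}$ is increasing, the Harris inequality gives
$$
\Cov(X,\mathbf 1_{H^c})\ge\Cov(X^{\rm in},\mathbf 1_{H^c})=\P(H)\,\E X^{\rm in}\ge cM.
$$
Hence $\Var X\ge cM^2$. If $X'$ is an independent copy of $X$, then
$$
|\E e^{itX}|^2=\E\cos t(X-X')\le1-t^2\Var X+\tfrac13\Lambda|t|^3M^3,
$$
and the first claim follows.

If $r=1$, the interior has a bounded number of vertices. We have $X=0$ when all of them are closed, and $X=1$ when exactly one is open and it is adjacent to $\g$. Both values have probability at least $c$, so $|\E e^{itX}|^2\le1-2c^2(1-\cos t)$.
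\end{proof}

We now make \eqref{decomp} precise. Given a finite family $\mathcal T$ of tiles, call a vertex \emph{hidden} if it lies in the interior of a tame $\Gamma_T$ with $T\in\mathcal T$. Let $\F$ be the $\sigma$-field generated by these tame circuits and by the states of all vertices that are not hidden.

\begin{lemma}\label{independence}
Let $\mathcal D$ be the open cluster of an $\F$-measurable vertex that is not hidden. The non-hidden part of $\mathcal D$ is $\F$-measurable. Let $Y$ be its size, and let $\g_1,\dots,\g_N$ be the tame circuits $\Gamma_T$, $T\in\mathcal T$, contained in $\mathcal D$. Then
$$
|\mathcal D|=Y+X_{\g_1}+\dots+X_{\g_N}.
$$
Given $\F$, the $X_{\g_j}$ are independent, and each has the law it has for the deterministic circuit $\g_j$.
\end{lemma}
\begin{proof}
The event that the tame circuits form a given family does not depend on the vertices in their interiors. So given $\F$ the hidden vertices are independently open with probability $p$. By planarity, an open path can enter and leave the interior of an open circuit only through that circuit. Each such excursion can be replaced by an arc of the circuit. Thus connections between non-hidden vertices do not depend on the hidden ones. A hidden vertex lies in $\mathcal D$ exactly when it is joined to its circuit and this circuit lies in $\mathcal D$.
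\end{proof}

In the setting of Theorem \ref{fourier} we take for $\mathcal T$ all tiles contained in $\A$, and $\mathcal D=\Cl_o$. It remains to show that $N$ is large.

\begin{lemma}\label{many}
For every $0<\eta<1$ there are $c,C>0$ such that $\E_\xi[\eta^N;A]\le Ce^{-cR/r}$ whenever $r\le R/1000$.
\end{lemma}
\begin{proof}
Let $Q=[2R,3R]\times[-3R,3R]$. On $A$ the cluster $\Cl_o$ contains a short-way crossing of $Q$ or of one of its three images under $x\mapsto-x$ and the exchange of coordinates. These maps preserve both lattices and the tiling, so it suffices to treat $Q$.

A left-right crossing of $Q$ divides the strip $[2R,3R]\times\mathbb R$ into an upper and a lower part. Let $\lambda_1$ be the lowest open crossing of $Q$, and let $\lambda_{k+1}$ be the lowest open crossing strictly above $\lambda_k$, as long as there is one. The event $\{\lambda_k=\lambda\}$ depends only on the vertices on or below $\lambda$, see \cite[Chapter 2]{K82}. Every open crossing meets some $\lambda_k$, since otherwise it would lie strictly above all of them. By (P1) and the BK inequality,
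\begin{equation}\label{crossings}
\sum_{k\ge1}\P(\lambda_k\text{ exists})\le\sum_{k\ge1}(1-c)^k\le C.
\end{equation}

Condition on $\{\lambda_k=\lambda\}$. Among the columns of tiles whose centres have first coordinate in $[2R+21r,3R-21r]$, take every seventh. There are at least $R/(100r)$ such columns. In each of them select the tile $T=z+B_{3r}$ immediately above the highest tile that meets $\lambda$. Then $T$ lies strictly above $\lambda$, and $\lambda$ meets $z+B_{10r}$. The boxes $z+B_{20r}$ of the selected tiles are disjoint, and they lie in $\A$ and in the interior of the strip.

Let $\omega'$ be obtained from the configuration $\omega$ by opening all vertices of the strip on or below $\lambda$. Call a selected tile $T$ \emph{successful} if $\omega'\in G(T)$ and $\Gamma_T$ is tame. Note that $\Gamma_T$ is the same for $\omega$ and $\omega'$. Success depends only on the vertices of $z+B_{20r}$ strictly above $\lambda$. So the selected tiles are successful independently of each other and of the conditioning. By \eqref{wild} and since $\omega'\ge\omega$, each is successful with probability at least $c_1/2$.

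If $T$ is successful, then $\lambda$ meets a large circuit of $T$ in $\omega'$. Hence there is an $\omega'$-open path in $z+B_{20r}$ from $\Gamma_T$ to $\lambda$. Until it first hits $\lambda$, this path stays strictly above $\lambda$, so that part of it is open in $\omega$. Thus, if $\lambda\subset\Cl_o$, then $N$ is at least the number of successful tiles. We obtain
$$
\E_\xi[\eta^N;\ \lambda_k\text{ exists},\ \lambda_k\subset\Cl_o]\le\P(\lambda_k\text{ exists})\,\big(1-(1-\eta)c_1/2\big)^{R/(100r)}.
$$
Summing over $k$ and using \eqref{crossings} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
We may assume $t\ne0$. Let $r$ be the largest integer with $|t|M(r)\le t_0$, or $r=1$ if there is no such positive integer. Since $M(r+1)\le4M(r)$, in both cases $|t|M(r)\asymp1$.

If $r>R/1000$, then $|t|M(R)\le C$ by \eqref{growth}, and the claim is the Cauchy--Schwarz inequality. Suppose that $r\le R/1000$. By Lemma \ref{contraction} there is a constant $\eta\in(0,1)$ such that $|\E e^{itX_\g}|\le\eta$ for every tame $\g$. By Lemma \ref{independence}, $A\in\F$.

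Expand $(Y+X_{\g_1}+\dots+X_{\g_N})^l$ into monomials. Each of them is nonnegative and involves at most $l$ of the variables $X_{\g_j}$. Every other $X_{\g_j}$ contributes its characteristic function as a factor. Hence on $A$
$$
\Big|\E_\xi\big[|\Cl_o|^le^{it|\Cl_o|}\,\big|\,\F\big]\Big|\le\eta^{N-l}\,\E_\xi\big[|\Cl_o|^l\,\big|\,\F\big],
$$
and so
$$
|\psi^{(l)}(t,\xi)|\le\eta^{-l}\,\E_\xi\big[|\Cl_o|^{2l};A\big]^{1/2}\,\E_\xi\big[\eta^{2N};A\big]^{1/2}.
$$
We conclude by Lemma \ref{many}, because $(R/r)^2\ge M(R)/M(r)\ge c|t|M(R)$.
\end{proof}

\section{Integrability of $\psi$ and of its derivatives}\label{secint}

Here we deduce Theorem \ref{differences} and Lemma \ref{tail}. Let $\rad=\sup\{|x|:x\in\Cl\}$. We need two consequences of translation invariance.

\begin{lemma}\label{transport}
For $1\le r\le L$
\begin{equation}\label{expmoment}
\E\big[e^{cZ/M(r)};\,4r<\rad\le8r\big]\le C\a(r).
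\end{equation}
If $p\ne p_c$ and $\mathcal P$ is a translation invariant family of subsets of $\Z^2$, then
\begin{equation}\label{averaging}
\P(\rad\ge L,\ \Cl\in\mathcal P)\le C\a(L)\,\P(B_L\text{ meets an open cluster in }\mathcal P)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{expmoment}, replace the origin by $x\in B_r$ and average over $x$. On the translated event the cluster of $x$ lies in $B_{9r}$ and all its vertices reach distance $r$. So the left side is at most $|B_r|^{-1}\E[Ve^{cV/M(r)}]$ with $V=V(B_{9r},r)$, and Lemma \ref{moments} applies.

In the same way the left side of \eqref{averaging} is at most $|B_L|^{-1}\E[V(B_L,L);H]$, where $H$ is the event on the right side. Now use the Cauchy--Schwarz inequality and Lemma \ref{moments}.
\end{proof}

Given $J\ge0$ with $2^J\le L$, put $\a_j=\a(2^j)$, $m_j=M(2^j)$ and
\begin{equation}\label{events}
A_j=\{2^{j+2}<\rad\le2^{j+3}\}\quad(0\le j<J),\qquad A_J=\{2^{J+2}<\rad<\infty\}.
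\end{equation}
These events are disjoint and cover $\{81<Z<\infty\}$.

\begin{proof}[Proof of Theorem \ref{differences}]
For $n\le81$ the scale $R$ is bounded and there is nothing to prove. Let $n>81$ and $2^J\le R<2^{J+1}$. Define
$$
q_j(n)=\P(Z=n,A_j),\qquad\psi_j(t)=\E[e^{itZ};A_j].
$$
We apply Theorem \ref{fourier} at the scale $2^j$, with $o=0$ and $A=A_j$, and integrate over $\xi$. Only those $\xi$ for which $0\lra\partial B_{2^j}$ contribute. So the Cauchy--Schwarz inequality, (P3) and \eqref{expmoment} give
\begin{equation}\label{psibound}
|\psi_j^{(l)}(t)|\le C_l\,\a_j\,m_j^l\,e^{-c\sqrt{|t|m_j}},\qquad|t|\le\pi.
\end{equation}
This holds for all $l$ if $j<J$, and for $l=0$ if $j=J$.

By Fourier inversion,
$$
\Delta^kq_j(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-itn}(e^{-it}-1)^k\psi_j(t)\,dt.
$$
For $j=J$ we get $|\Delta^kq_J(n)|\le C\a_Jm_J^{-k-1}$ directly from \eqref{psibound}. For $j<J$ we integrate by parts $k+2$ times. There are no boundary terms, by periodicity. Since $m_j\ge c$,
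$$
n^{k+2}|\Delta^kq_j(n)|\le C\sum_{i=0}^{k+2}\int_{-\pi}^{\pi}|t|^{(k-i)_+}\big|\psi_j^{(k+2-i)}(t)\big|\,dt\le C\a_jm_j.
$$
By (P2), $\a_jm_j=(2^j\a_j)^2\le C2^{j-J}\a_Jm_J$. Moreover $n\ge cm_J$ by \eqref{growth}. Summing over $j$ we obtain
$$
|\Delta^kP_p(n)|\le C\a_Jm_J^{-k-1}\le CR^{-2}M(R)^{-k}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Put $u=n/M_p\ge1$ and use \eqref{events} with $2^J\le L<2^{J+1}$. We may assume $M_p>81$. By \eqref{expmoment}, (P2) and \eqref{growth},
$$
\sum_{j<J}\P(Z\ge n,A_j)\le C\a(L)\sum_{i\ge1}2^{i/2}\exp(-cu2^{3i/2})\le C\a(L)e^{-cu}.
$$
Let $H$ be the event that $B_L$ meets a finite open cluster with diameter greater than $2L$ and at least $n$ vertices. In view of \eqref{averaging} it remains to show that $\P(H)\le C\exp(-cu^\zeta)$.

Partition $\Z^2$ into translates of $B_L$, called blocks. Two blocks are neighbours if they are at distance $1$. A cluster as in $H$ visits a connected family $\mathcal B$ of blocks containing $B_L$, and its size is at most $\sum_{b\in\mathcal B}V(b,L)$. The variables $V(b,L)$ split into four classes, each consisting of independent variables. So H\"older's inequality and Lemma \ref{moments} give, for a fixed family $\mathcal B$,
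$$
\P\Big(\sum_{b\in\mathcal B}V(b,L)\ge n\Big)\le C^{|\mathcal B|}e^{-cu}.
$$
There are at most $C^m$ possible families with at most $m$ blocks. Therefore
$$
\P(H)\le C^me^{-cu}+\P(H_m),
$$
where $H_m$ is the event that $B_L$ meets a finite open cluster visiting more than $m$ blocks. Such a cluster has diameter at least $(\sqrt m-2)L$, so $\P(H_m)\le Ce^{-c\sqrt m}$ by (P4).

For $p<p_c$ this can be improved. Group the blocks into squares of $b_0\times b_0$ blocks, and call a square active if one of its vertices reaches distance $b_0L$. By (P4) this has probability at most $Cb_0^2e^{-cb_0}$, and pairwise non-neighbouring squares are active independently. For large $m$, the event $H_m$ produces a connected family of at least $m/b_0^2$ active squares, one of which contains the origin. If $b_0$ is a large constant, counting such families gives $\P(H_m)\le Ce^{-cm}$.

In both cases we finish by taking $m=\lceil\eps u\rceil$ with a small constant $\eps$.
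\end{proof}

\section{The lower bound}\label{seclower}

Smoothness alone does not prevent $P_p(n)$ from being very small for some $n$. To exclude this we build a cluster that contains many tame circuits and use their interiors to adjust its size exactly. Throughout this section $M=M(r)$.

\begin{lemma}\label{windows}
There is $C_1$ with the following property. For every $b\ge C_1$ there are $r_0,C_b,c_b>0$ such that, for $r_0\le r\le L$ and every tame $\g$, there are intervals
$$
I^-\subset[0,C_1M],\qquad I^+\subset[bM,C_bM]
$$
of length at least $c_bM$, with $\P(X_\g=m)\ge c_b/M$ for all integers $m\in I^-\cup I^+$.
\end{lemma}
\begin{proof}
Let the tile be centred at $0$, and put $X=X_\g$ and $R=\lfloor r/2\rfloor$. Let $A$ be the event that some vertex of $B_R$ is counted in $X$, and let $q(m)=\P(X=m,A)$.

We apply Theorem \ref{fourier} with $o\in\g$ and $l=0$, to those $\xi$ for which $\g$ is open and its exterior is closed. Then $|\Cl_o|=|\g|+X$. Averaging over the configuration in the rest of the interior and inverting the Fourier transform, we get $|\Delta q|\le CM^{-2}$. Consequently, if $q$ gives mass at least $\delta$ to an interval of length at most $\Lambda'M$, then that interval contains an integer $m$ such that $q\ge c/M$ on $[m,m+cM]$. Here $c\in(0,1)$ depends only on $\delta$ and $\Lambda'$.

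By (P1), $\P(A)\ge c$. Since $\g$ is tame, Markov's inequality gives $\P(A,X\le CM)\ge c/2$ for a suitable $C$. This yields $I^-$, with $C_1$ independent of $b$. The events $A$ and $\{X\ge bM\}$ are increasing. So the Harris and Markov inequalities yield $I^+$ in the same way, once we know that $\P(X\ge bM)$ is bounded below in terms of $b$.

Let $h=\lfloor\eps r\rfloor\ge1$ with $\eps<1/3$. Consider the rectangles $[jh,(j+1)h]\times[-4r,4r]$ with $[jh,(j+1)h]\subset[-2r,2r]$, together with their reflections in the diagonal. Let $H$ be the event that all of them are crossed the long way by open paths. Then $\P(H)\ge c(\eps)$. Each of these crossings meets $\g$, and every path from $x\in B_r$ to $x+\partial B_{3h}$ meets one of them. By the Harris inequality, (P2) and (P3),
$$
\E[X;H]\ge\P(H)\,|B_r|\,\a_p(3h)\ge c\eps^{-\beta}M\,\P(H)\ge2bM\,\P(H)
$$
if $\eps=\eps(b)$ is small. Therefore
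$$
bM\,\P(H)\le\E[X;X\ge bM]\le\Lambda^{1/3}M\,\P(X\ge bM)^{2/3},
$$
which is the required bound.
\end{proof}

\begin{lemma}\label{sums}
In the setting of Lemma \ref{windows} there are $N_1$ and $c>0$, depending on $b$, with the following property. If $N\ge N_1$ and $X_1,\dots,X_N$ are independent, each distributed as $X_\g$ for some tame $\g$, then
$$
\P(X_1+\dots+X_N=m)\ge c^N/M\qquad\text{for all integers } m\in[C_1NM,bNM].
$$
\end{lemma}
\begin{proof}
After increasing $r_0$ and shrinking the intervals, we may assume that $I_i^\pm=[a_i^\pm-2h,a_i^\pm+2h]$, with integers $a_i^\pm$ and a common integer $h\ge cM$. The sums
$$
s_j=\sum_{i\le j}a_i^++\sum_{i>j}a_i^-
$$
satisfy $s_0\le m\le s_N$ and $|s_{j+1}-s_j|\le C_bM$. So $|m-s_j|\le C_bM\le Nh$ for some $j$, if $N_1$ is large. Hence $m=n_1+\dots+n_N$ with integers $n_i$ such that $\P(X_i=n_i+v)\ge c_b/M$ for all integers $|v|\le h$.

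Take $v_i=w_i-w_{i-1}$, where $w_0=w_N=0$ and $w_1,\dots,w_{N-1}\in\{0,\dots,h\}$. This gives $(h+1)^{N-1}$ distinct vectors with $|v_i|\le h$ and $\sum v_i=0$. The probability in question is thus at least $(h+1)^{N-1}(c_b/M)^N$.
\end{proof}

For $1\le k\le N$ let $\mathcal R$ be a rectangle made of $N$ columns and $k$ rows of tiles. Its \emph{frame} consists of the tiles in the first and last rows and columns. Let $U$ be the set of vertices of $\mathcal R$ at distance greater than $20r$ from the frame, and put $y_k=\theta(p)|U|$. The set $U$ is a rectangle or empty, and $y_1=0$. Since $\theta(p)\le\a_p(r)$, for $r\le L$ we have
\begin{equation}\label{steps}
0\le y_{k+1}-y_k\le C_2NM.
\end{equation}

\begin{lemma}\label{construction}
There are constants $D\ge\max(1,C_2)$ and $r_0,N_0,c>0$ such that the following holds. Let $r_0\le r\le L$ and $N\ge N_0$. Suppose that either $k=1$, or $p>p_c$, $r=L$ and $1\le k\le N$. Then
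$$
P_p(n)\ge c^Nr^{-2}\qquad\text{whenever}\quad DNM\le n-y_k\le8DNM.
$$
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the intersection of the events $G(T)$ over the tiles of the frame. Let $\mathcal K$ be the event that $\mathcal R$ is surrounded by a closed circuit whose vertices are at distance in $(20r,30r]$ from $\mathcal R$. These two events depend on disjoint sets of vertices. By (P1) and the Harris inequality, $\P(\mathcal O\cap\mathcal K)\ge c^N$. Write $\P^*=\P(\,\cdot\mid\mathcal O\cap\mathcal K)$.

We use Lemma \ref{independence} with $\mathcal T$ the bottom row of $\mathcal R$ and with $\mathcal D$ the cluster of the circuit $\Gamma_T$ of its first tile. (If this circuit does not exist, let $\mathcal D=\emptyset$.) Denote the number of summands in that lemma by $N'$.

On $\mathcal O$, large circuits of two tiles of the frame that share a side are connected. Indeed, each of them surrounds both tiles, so they either meet or are nested. In the nested case the path in $G(T)$ belonging to the outer circuit crosses the inner one. Hence $\mathcal D$ contains $\Gamma_T$ and the large circuits of $T$ for every $T$ in the frame. On $\mathcal K$ the cluster $\mathcal D$ lies in the $30r$-neighbourhood $\mathcal R^+$ of $\mathcal R$.

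We claim that for some constant $C_3$
\begin{equation}\label{claim}
\P^*\big(N'\ge N/2,\ |Y-y_k|\le C_3NM\big)\ge1/2.
\end{equation}
Let $H$ be an event depending only on a translate of $B_{3r}$. At most $64$ of the events $G(T)$ depend on vertices of this box. The event $H$ is independent of the intersection of the others, so the Harris inequality gives
\begin{equation}\label{local}
\P(H\mid\mathcal O)\le c_1^{-64}\,\P(H).
\end{equation}
By \eqref{wild}, each circuit of the bottom row is wild with $\P^*$-probability at most $1/20$. Thus $\P^*(N'<N/2)\le1/10$.

For increasing $H$ we also have $\P^*(H)\le\P(H\mid\mathcal O)$, since $\mathcal K$ is decreasing and independent of $\mathcal O$. Every vertex of $\mathcal D$ reaches distance $r$, and $|\mathcal R^+\setminus U|\le CNr^2$. So \eqref{local} and Markov's inequality show that $|\mathcal D\setminus U|\le CNM$ with $\P^*$-probability at least $9/10$. No vertex of $U$ is hidden, and therefore
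$$
|\mathcal D\cap U|\le Y\le|\mathcal D\cap U|+|\mathcal D\setminus U|.
$$
This proves \eqref{claim} if $U$ is empty.

Suppose now that $p>p_c$, $r=L$ and $U\ne\emptyset$. Let $W\le W^-\le W^+$ be the numbers of vertices of $U$ that are connected, respectively, to infinity, to a vertex at distance $20r$ from $\mathcal R$, and to a vertex on the sides of the rectangle $U$. A path of the second kind passes through a tile of the frame and then crosses its large circuits. Hence on $\mathcal O$
$$
W^-\le|\mathcal D\cap U|\le W^+.
$$
By (P3), (P4) and \eqref{averaging},
$$
0\le\a_p(m)-\theta(p)\le C\a(\min(m,L))\,e^{-cm/L}.
$$
Two vertices at distance greater than $2m$ are both connected to infinity with probability at most $\a_p(m)^2$. Together with (P2) this gives $\E W=y_k$ and
\begin{align*}
\Var W&\le C|U|\Big(1+\sum_{m\ge1}m\big(\a_p(m)^2-\theta(p)^2\big)\Big)\le CN^2M^2,\\
\E(W^+-W)&\le CNL\Big(1+\sum_{m\ge1}\big(\a_p(m)-\theta(p)\big)\Big)\le CNM.
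\end{align*}
So for large $C$ each of the events $\{W^-\ge y_k-CNM\}$ and $\{W^+\le y_k+CNM\}$ has probability at least $9/10$. The same is true under $\P^*$. Indeed, the first event is increasing and does not depend on the vertices that determine $\mathcal K$, while the second is independent of $\mathcal O\cap\mathcal K$. This completes the proof of \eqref{claim}.

The constants $C_1,C_2,C_3$ do not depend on $b$. We put $D=\max(1,C_2,C_1+C_3)$ and $b=16D+2C_3$. Then we take $r_0$ and $N_0=2N_1$ from Lemmas \ref{windows} and \ref{sums}. The event
$$
\big\{N'\ge N/2,\ |Y-y_k|\le C_3NM,\ \mathcal D\subset\mathcal R^+\big\}
$$
belongs to $\F$, and by \eqref{claim} its $\P$-probability is at least $c^N$. On this event
$$
C_1N'M\le n-Y\le bN'M.
$$
Lemmas \ref{independence} and \ref{sums} now give $\P(|\mathcal D|=n,\ \mathcal D\subset\mathcal R^+)\ge c^N/M$. Finally, counting the vertices of $\mathcal R^+$ that lie in clusters of size $n$, we get
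$$
|\mathcal R^+|\,P_p(n)\ge n\,c^N/M\ge c^N.
$$
Since $|\mathcal R^+|\le CN^2r^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
We may assume that $L\ge r_0$. We may also assume that $n$ is large, because for each fixed $n$ the probability $P_p(n)$ is bounded below near $p_c$.

Suppose first that $n\le DN_0M_p$. Let $r$ be the smallest positive integer with $8DN_0M(r)\ge n$. Then $r_0\le r\le\min(L,\varrho(n))$, and $DN_0M(r)\le4DN_0M(r-1)\le n$. Lemma \ref{construction} with $N=N_0$ and $k=1$ gives $P_p(n)\ge c\varrho(n)^{-2}$.

Now let $u=n/M_p>DN_0$ and $r=L$. Recall that $L\le C\varrho(n)$. Taking $N=\lfloor u/D\rfloor$ and $k=1$ we obtain
$$
P_p(n)\ge c\varrho(n)^{-2}e^{-Cu}.
$$
This settles the case $p<p_c$, and also the case $p>p_c$ when $u$ is bounded.

It remains to consider $p>p_c$ and large $u$. By (P3), $y_N\ge cN^2M_p$ for large $N$. So we can choose $N\asymp\sqrt u$ such that $N\ge N_0$, $y_N\ge n$ and $DNM_p\le n$. Let $k$ be the largest index with $n-y_k\ge DNM_p$. Then $1\le k<N$, and $n-y_k\le2DNM_p$ by \eqref{steps}. Lemma \ref{construction} gives
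$$
P_p(n)\ge c^NL^{-2}\ge c\varrho(n)^{-2}e^{-C\sqrt u}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Aizenman, F.~Delyon and B.~Souillard, \emph{Lower bounds on the cluster size distribution}, J. Statist. Phys. \textbf{23} (1980), 267--280.

\bibitem{ACC} K.~Alexander, J.~T. Chayes and L.~Chayes, \emph{The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation}, Comm. Math. Phys. \textbf{131} (1990), 1--50.

\bibitem{BC1} J.~van den Berg and R.~Conijn, \emph{On the size of the largest cluster in 2D critical percolation}, Electron. Commun. Probab. \textbf{17} (2012).

\bibitem{BC2} J.~van den Berg and R.~Conijn, \emph{The gaps between the sizes of large clusters in 2D critical percolation}, Electron. Commun. Probab. \textbf{18} (2013).

\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

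\bibitem{BCKS1} C.~Borgs, J.~T. Chayes, H.~Kesten and J.~Spencer, \emph{Uniform boundedness of critical crossing probabilities implies hyperscaling}, Random Structures Algorithms \textbf{15} (1999), 368--413.

\bibitem{BCKS2} C.~Borgs, J.~T. Chayes, H.~Kesten and J.~Spencer, \emph{The birth of the infinite cluster: finite-size scaling in percolation}, Comm. Math. Phys. \textbf{224} (2001), 153--204.

\bibitem{CCK} F.~Camia, R.~Conijn and D.~Kiss, \emph{Conformal measure ensembles for percolation and the FK-Ising model}, Sojourns in Probability Theory and Statistical Physics II, Springer, 2019, 44--89.

\bibitem{CGN} F.~Camia, C.~Garban and C.~M. Newman, \emph{Planar Ising magnetization field II. Properties of the critical and near-critical scaling limits}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 146--161.

\bibitem{DGK} E.~Damek, N.~Gantert and K.~Kolesko, \emph{Absolute continuity of the martingale limit in branching processes in random environment}, Electron. Commun. Probab. \textbf{24} (2019).

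\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, \emph{Pivotal, cluster, and interface measures for critical planar percolation}, J. Amer. Math. Soc. \textbf{26} (2013), 939--1024.

\bibitem{Gr} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{HS} T.~Hara and G.~Slade, \emph{The scaling limit of the incipient infinite cluster in high-dimensional percolation. II. Integrated super-Brownian excursion}, J. Math. Phys. \textbf{41} (2000), 1244--1293.

\bibitem{K82} H.~Kesten, \emph{Percolation theory for mathematicians}, Birkh\"auser, 1982.

\bibitem{K86} H.~Kesten, \emph{The incipient infinite cluster in two-dimensional percolation}, Probab. Theory Related Fields \textbf{73} (1986), 369--394.

\bibitem{K87a} H.~Kesten, \emph{A scaling relation at criticality for 2D-percolation}, Percolation Theory and Ergodic Theory of Infinite Particle Systems, IMA Vol. Math. Appl. 8, Springer, 1987, 203--212.

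\bibitem{K87} H.~Kesten, \emph{Scaling relations for 2D-percolation}, Comm. Math. Phys. \textbf{109} (1987), 109--156.

\bibitem{KS} H.~Kunz and B.~Souillard, \emph{Essential singularity in percolation problems and asymptotic behavior of cluster size distribution}, J. Statist. Phys. \textbf{19} (1978), 77--106.

\bibitem{LSW} G.~F. Lawler, O.~Schramm and W.~Werner, \emph{One-arm exponent for critical 2D percolation}, Electron. J. Probab. \textbf{7} (2002).

\bibitem{Ma} N.~Madras, \emph{A pattern theorem for lattice clusters}, Ann. Comb. \textbf{3} (1999), 357--384.

\bibitem{Ng} B.~G. Nguyen, \emph{Typical cluster size for two-dimensional percolation processes}, J. Statist. Phys. \textbf{50} (1988), 715--726.

\bibitem{No} P.~Nolin, \emph{Near-critical percolation in two dimensions}, Electron. J. Probab. \textbf{13} (2008), 1562--1623.

\bibitem{SW} S.~Smirnov and W.~Werner, \emph{Critical exponents for two-dimensional percolation}, Math. Res. Lett. \textbf{8} (2001), 729--744.

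\bibitem{St} D.~Stauffer, \emph{Scaling theory of percolation clusters}, Phys. Rep. \textbf{54} (1979), 1--74.

\end{thebibliography}

\end{document}
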